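\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsfonts,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\med}{med}

\title{Bisecting three classes of lines with medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given red, green, and blue lines in $\R^3$, we look for a plane through the $z$-axis in which one line bisects the intersection points of all three colors.
Schnider proved that such a plane exists by turning the lines into measures, and Pilz and Schnider gave a second proof by tracking the combinatorial changes in a rotating plane.
We give a shorter, self-contained proof.
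It clears the denominator in the test that decides on which side of a cut an intersection point lies, and takes the median of the results in each color.
These medians are continuous even when points escape to infinity, and counting the half-turns of a planar vector shows that they have a common zero.
No approximation, event analysis, or parity assumption is needed.
\end{abstract}

\section{Introduction}
By the ham-sandwich theorem, any two finite point sets in the plane have a common \emph{bisector}, that is, a line with at most half of each set on each open side.
Three sets need not have one.
Luis Barba asked whether a third set can be accommodated when the points come from lines in space and we get to choose the plane (see~\cite{ps,schnider}).
For a set $\mathcal{L}$ of lines in $\R^3$, the \emph{cross-section} in a plane $P$ has one point $\ell\cap P$ for each $\ell\in\mathcal{L}$ that is not parallel to~$P$.

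\begin{problem}
Does every generic set of red, green, and blue lines in $\R^3$ have a cross-section in a vertical plane whose three color classes share a bisector?
\end{problem}

Schnider~\cite{schnider} showed that the answer is yes, even for planes through the $z$-axis.
Pilz and Schnider~\cite[Theorem~1]{ps} reproved this combinatorially.
We prove their theorem in the following form.

\begin{theorem}\label{thm:main}
Let $\mathcal{L}$ be a finite set of red, green, and blue lines in $\R^3$, none of which is vertical or meets the $z$-axis.
Then there are a plane $P$ through the $z$-axis and a line $h\subset P$ such that, for every color class $C$, each open side of $h$ in $P$ meets
\begin{enumerate}
\item[(a)] at most $|C|/2$ lines of $C$, and
\item[(b)] at most $(|C|-1)/2$ lines of $C$ if some line of $C$ is parallel to $P$.
\end{enumerate}
In particular, if no two lines of the same color have parallel projections to the $xy$-plane, then $h$ bisects all three classes of points in the cross-section.
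\end{theorem}

The statement in~\cite{ps} assumes \emph{general position}: the lines are pairwise skew and not vertical.
It can be read in two ways, and Theorem~\ref{thm:main} covers both.
If a line parallel to $P$ still counts toward the size of its class, the statement is~(a).
If it does not, the statement is the last sentence of Theorem~\ref{thm:main}.
The condition on projections is tacit in~\cite{ps,schnider}, where lines become parallel to $P$ one at a time.
It cannot be omitted from the second reading, as we show in Section~\ref{sec:example}.

The whole proof of Theorem~\ref{thm:main} is in Section~\ref{sec:proof}.
It relies only on the intermediate value theorem and uniform continuity.
In Section~\ref{sec:oracle} we check that it also yields the sidedness oracle behind the algorithm of~\cite{ps}.

\subparagraph*{Preliminaries.}
The \emph{median} of $m\ge1$ real numbers $x_1\le\dots\le x_m$ is the mean of the two \emph{middle entries} $x_{\lfloor (m+1)/2\rfloor}$ and $x_{\lceil (m+1)/2\rceil}$, which coincide for odd~$m$.
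As a function of an unsorted list, the median is continuous, is non-decreasing in each entry, and changes sign when all entries do.
We denote the color classes by $R$, $G$, and $B$, and assume that they are non-empty (otherwise, add a line).

\subparagraph*{Related work.}
The obstacle in this problem is that cross-sections do not vary continuously: as $P$ rotates, each point runs off to infinity and returns from the other side.
Schnider~\cite{schnider}, working with classes of even size, thickens the lines to cylinders and truncates their cross-sections by a large disk.
He then proves a ham-sandwich theorem for continuously varying measures by a degree argument, and returns to lines by a case distinction.
Pilz and Schnider~\cite{ps}, working with classes of odd size, classify four kinds of events in the dual arrangement.
They translate these into operations on sign sequences and construct a parity invariant, the trace, from a reduced form of the sequence.
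Later work extends the theorem on measures, using Borsuk--Ulam theorems for Stiefel manifolds~\cite{afs,ls} or characteristic classes~\cite{bc}.
Where it is applied to finite sets of lines, as in~\cite{ls}, an approximation step is again used.

Our last step is not new: it is a variant of the planar case of Schnider's degree argument, and the number of half-turns plays the part of the trace in~\cite{ps}.
Locating bisectors by medians is also standard; see, e.g.,~\cite{lms}.
Our contribution is to take medians \emph{after} clearing denominators, and to position the cut by the sum of the three medians.
This removes the discontinuity, and with it both the passage through measures and the analysis of events.

\section{An Elementary Proof}\label{sec:proof}

We first define a continuous map to $\R^3$ whose zeros are solutions.
We then show that it has a zero.

\subsection{Medians in cross-sections}

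The projection of a line $\ell\in\mathcal{L}$ to the $xy$-plane is a line that misses the origin.
Hence there are $a_\ell,b_\ell\in\R^2$ with
\[
\ell=\{(p,z)\in\R^2\times\R:\ \langle a_\ell,p\rangle=1,\ z=\langle b_\ell,p\rangle\}.
\]
For $t\in[0,\pi]$, let $u_t=(\cos t,\sin t)$, and let $P_t$ be the plane of all points $(su_t,z)$, with coordinates $(s,z)$.
Put $d_\ell=\langle a_\ell,u_t\rangle$ and $e_\ell=\langle b_\ell,u_t\rangle$.
If $d_\ell=0$, then $\ell$ is parallel to $P_t$ and misses it.
Otherwise, $\ell$ meets $P_t$ at $(s,z)=(1/d_\ell,\,e_\ell/d_\ell)$.

For $\varphi\in[0,\pi]$ and $c\in\R$, let $h(t,\varphi,c)$ be the line $s\cos\varphi+z\sin\varphi=c$ in $P_t$.
The side of this line on which $\ell\cap P_t$ lies is given by the sign of $(\cos\varphi+e_\ell\sin\varphi)/d_\ell-c$.
Multiplying by $d_\ell^2$, we obtain
\[
q_\ell(t,\varphi,c)=d_\ell\,(\cos\varphi+e_\ell\sin\varphi)-c\,d_\ell^2 .
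\]
This function is defined and continuous everywhere.
It is positive or negative exactly when $\ell$ meets the corresponding open side of $h(t,\varphi,c)$, and it is zero when $\ell$ is parallel to $P_t$.
We set
\[
M_C=\med_{\ell\in C}\,q_\ell\qquad\text{and}\qquad M=(M_R,M_G,M_B).
\]
The map $M$ is continuous.
Since $d_\ell$ and $e_\ell$ both change sign between $t=0$ and $t=\pi$, each $q_\ell$, and therefore also $M$, has the two symmetries
\begin{equation}\label{eq:sym}
M(t,\pi,-c)=-M(t,0,c),\qquad M(\pi,\varphi,c)=M(0,\pi-\varphi,c).
\end{equation}

\begin{lemma}\label{lem:zero}
If $M(t,\varphi,c)=0$, then $P_t$ and $h(t,\varphi,c)$ satisfy (a) and (b).
\end{lemma}

\begin{proof}
Consider the numbers $q_\ell(t,\varphi,c)$ for $\ell\in C$.
If both middle entries are zero, then at most $(|C|-1)/2$ of the numbers are positive and at most $(|C|-1)/2$ are negative.
Otherwise, the middle entries are $-y$ and $y$ for some $y>0$.
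Then exactly half of the numbers are positive and half are negative.
None is zero, so no line of $C$ is parallel to $P_t$.
\end{proof}

\subsection{Counting half-turns}

Call a closed interval $T\subseteq[0,\pi]$ \emph{zero-free} if $M$ has no zero with $t\in T$.
On such an interval we can eliminate the variable $c$.

\begin{lemma}\label{lem:balance}
Let $T$ be zero-free.
For each $(t,\varphi)\in T\times[0,\pi]$, the sum $M_R+M_G+M_B$ vanishes for exactly one value $c=c(t,\varphi)$, and this value depends continuously on $(t,\varphi)$.
\end{lemma}

\begin{proof}
Fix $t$ and $\varphi$.
Each $q_\ell$ is an affine function of $c$ that is either strictly decreasing or identically zero.
So each $M_C$ is non-increasing in $c$, is $\ge0$ for very negative $c$, and is $\le0$ for very large $c$.
Hence the sum has a zero.

If the sum had two zeros, each $M_C$ would be constant between them.
On a subinterval where the order of the $q_\ell$ does not change, $M_C$ is the mean of two fixed functions $q_\ell$.
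As this mean is constant, both functions are identically zero.
Thus $M=0$ on the subinterval, which is excluded.

Finally, for every $\varepsilon>0$, the sum is positive at $c(t,\varphi)-\varepsilon$ and negative at $c(t,\varphi)+\varepsilon$.
These two signs persist for all nearby $(t',\varphi')$, so $|c(t',\varphi')-c(t,\varphi)|<\varepsilon$ there.
\end{proof}

Fix an orientation of the plane $V=\{x\in\R^3:x_1+x_2+x_3=0\}$.
For $t$ in a zero-free interval, we obtain a curve
\[
F_t\colon[0,\pi]\to V\setminus\{0\},\qquad F_t(\varphi)=M\bigl(t,\varphi,c(t,\varphi)\bigr).
\]
Let $\Theta(F_t)$ be the total signed angle through which it turns around the origin.
Explicitly, cut $[0,\pi]$ into steps so short that any two vectors within a step form an acute angle, and add up the signed angles of the steps.
Refining the steps does not change this sum.

\begin{lemma}\label{lem:turn}
On a zero-free interval $T$, the angle $\Theta(F_t)$ is constant and an odd multiple of~$\pi$.
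\end{lemma}

\begin{proof}
The direction of $F_t(\varphi)$ is uniformly continuous on $T\times[0,\pi]$, so the same steps work for all $t\in T$.
Hence $\Theta(F_t)$ is continuous in $t$.
The first symmetry in~\eqref{eq:sym} and the uniqueness in Lemma~\ref{lem:balance} give $c(t,\pi)=-c(t,0)$ and $F_t(\pi)=-F_t(0)$.
So $\Theta(F_t)$ is always an odd multiple of $\pi$, and therefore constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $[0,\pi]$ is zero-free.
The second symmetry in~\eqref{eq:sym} gives $c(\pi,\varphi)=c(0,\pi-\varphi)$ and $F_\pi(\varphi)=F_0(\pi-\varphi)$.
Thus $F_\pi$ is $F_0$ traversed backwards, and $\Theta(F_\pi)=-\Theta(F_0)$.
But by Lemma~\ref{lem:turn}, these two angles are equal and non-zero.
So $M$ has a zero, and Lemma~\ref{lem:zero} yields (a) and~(b).

If no two lines of $C$ have parallel projections, at most one of them is parallel to $P$.
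Then $C$ has either $|C|$ or $|C|-1$ points in the cross-section, and these are bisected by (a) or (b), respectively.
\end{proof}

\section{A Degenerate Arrangement}\label{sec:example}

The following example explains the wording of Theorem~\ref{thm:main}.
When several lines of one color can leave the cross-section at once, it may be impossible to bisect the points that remain.

\begin{proposition}
There are nine pairwise skew lines, three of each color and none vertical or meeting the $z$-axis, such that in no plane through the $z$-axis do the three classes of points have a common bisector.
\end{proposition}

\begin{proof}
Identify the $xy$-plane with $\mathbb{C}$, and for $\lambda>0$ let
\[
\ell(\alpha,\lambda)=\{(\lambda e^{i\alpha}(1+iz),\,z):z\in\R\}.
\]
These lines are not vertical and miss the $z$-axis, and different values of $\lambda e^{i\alpha}$ give skew lines.
The line $\ell(\alpha,\lambda)$ is parallel to $P_t$ if $\cos(t-\alpha)=0$.
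Otherwise it meets $P_t$ at the point with homogeneous coordinates
\[
(s:z:1)=\bigl(\lambda:\sin(t-\alpha):\cos(t-\alpha)\bigr).
\]
The determinant of three such vectors does not depend on $t$, since changing $t$ rotates the last two coordinates.
Let $A=\{0,\pi/6,\dots,5\pi/6\}$.
For three distinct angles in $A$ and $\lambda_1=\lambda_2=\lambda_3=1$, the determinant is non-zero, as three points on a circle are not collinear.
Choose $\delta>0$ such that this remains true for all $\lambda_1,\lambda_2,\lambda_3\in[1,1+\delta]$.

Give each color its own two angles $\alpha,\beta\in A$ and the lines $\ell(\alpha,1)$, $\ell(\alpha,1+\delta)$, and $\ell(\beta,1)$.
In $P_t$, this color has three points, one point, or just the two points with angle $\alpha$.
In the first two cases, a bisector passes through one of the points.
In the last case, it meets the segment between them, and so passes through $\ell(\alpha,\lambda)\cap P_t$ for some $\lambda\in[1,1+\delta]$.
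A common bisector would thus contain three points whose determinant is non-zero, which is impossible.
\end{proof}

\section{The Sidedness Oracle}\label{sec:oracle}

The $O(n^2\log^2 n)$ time algorithm of~\cite{ps} for $n$ lines is a parametric search.
It is guided by an oracle that tells on which side of a given plane to look for a solution.
We show that counting half-turns provides such an oracle, with the same running time as in~\cite{ps}.
As is done there, we assume in this section that the classes have odd size.

Let $m_C(t,\varphi)$ be the median of $s\cos\varphi+z\sin\varphi$ over the points of class $C$ in $P_t$, or $0$ if there are no such points.
At $c=m_C$, at most $(|C|-1)/2$ of the numbers $q_\ell$ with $\ell\in C$ are positive, and at most that many are negative.
Hence
\begin{equation}\label{eq:root}
M_C(t,\varphi,m_C)=0 .
\end{equation}
Let $H_t(\varphi)$ be the orthogonal projection of $(m_R,m_G,m_B)$ to $V$.
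If $H_t$ passes through the origin, then $P_t$ contains a solution by~\eqref{eq:root}, and we set $\sigma(t)=0$.
Otherwise, $\Theta(H_t)$ is an odd multiple of $\pi$, because $H_t(\pi)=-H_t(0)$, and we let $\sigma(t)$ be its sign.
Since $H_\pi$ is $H_0$ traversed backwards, $\sigma(\pi)=-\sigma(0)$.

\begin{lemma}
If $t_1<t_2$ and $\sigma(t_1)\ne\sigma(t_2)$, then $M$ has a zero with $t\in[t_1,t_2]$.
For every $\epsilon>0$, the value $\sigma(t)$ can be computed in $O(n^{4/3}\log^{1+\epsilon}n)$ time.
\end{lemma}

\begin{proof}
Suppose that $[t_1,t_2]$ is zero-free.
For $t$ in this interval and $c=c(t,\varphi)$, the three numbers $M_C(t,\varphi,c)$ sum to zero, so
\[
\langle F_t(\varphi),H_t(\varphi)\rangle=\sum_C M_C(t,\varphi,c)\,(m_C-c).
\]
By~\eqref{eq:root} and monotonicity in $c$, every term with $M_C(t,\varphi,c)\neq0$ is positive, and there is such a term.
So $F_t$ and $H_t$ always form an acute angle, and $\Theta(F_t)$ and $\Theta(H_t)$ differ by less than $\pi$.
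Being odd multiples of $\pi$, they are equal.
Lemma~\ref{lem:turn} now gives $\sigma(t_1)=\sigma(t_2)$, a contradiction.

For the time bound, dualize each point $(s,z)$ to the line $y=sx+z$.
As a function of $x=\cot\varphi$, the value $m_C/\sin\varphi$ is the mean of the one or two middle levels of the dual lines of class~$C$.
A level in an arrangement of at most $n$ lines has $O(n^{4/3})$ vertices~\cite{dey} and can be constructed in $O(n^{4/3}\log^{1+\epsilon}n)$ time~\cite{chan,ew}.
Merging the levels gives $H_t/\sin\varphi$ as a polygonal curve with $O(n^{4/3})$ edges.
The vectors $H_t(0)$ and $H_t(\pi)$ are the directions of its two ends.
One pass along this curve detects whether $H_t$ has a zero, and otherwise counts its half-turns.
\end{proof}

\section{Conclusion}
We have proved Theorem~\ref{thm:main} by finding a zero of one explicit continuous map.
Odd classes, even classes, and lines parallel to the cutting plane are all handled by the definition of the median.
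The proof does not improve the running time of~\cite{ps}.
It would be interesting to know whether a zero of $M$ can be found in subquadratic time.

\end{document}
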